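\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Engel-type subgroups: a short proof]{A short proof of the length bounds for Engel-type subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $g$ of a finite group $G$, denote by $E_n(g)$ the subgroup generated by the Engel commutators $[x,g,\dots ,g]$, $x\in G$, with $n$ entries $g$. Khukhro and Shumyatsky located $g$ in the generalized Fitting series and in the upper nonsoluble series of $G$ in terms of the corresponding lengths of $E_n(g)$ and the order of $g$. Guralnick and Tracey obtained the sharp bounds: $g\in F^*_{k+1}(G)$ if $E_n(g)$ has generalized Fitting height $k$, and $g\in R_k(G)$ if $E_n(g)$ has nonsoluble length $k$. We give a short self-contained proof of these bounds. It does not use the classification of finite simple groups, Flavell's theorem, Wielandt's zipper lemma or join theorem, or Baer's theorem on Engel elements, which is recovered as a special case.
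\end{abstract}

\maketitle

\section{Introduction}

Baer's theorem \cite[Satz~III.6.15]{hup} says that the left Engel elements of a finite group $G$ lie in its Fitting subgroup $F(G)$. Write $[x,y]=x^{-1}y^{-1}xy$, and define $[x,{}_1y]=[x,y]$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. The extent to which $g\in G$ fails to be left Engel is measured by the subgroups
$$
E_n(g)=\langle [x,{}_ng]\mid x\in G\rangle .
$$
Khukhro and Shumyatsky \cite{ks} extended Baer's theorem by showing that the length parameters of $E_n(g)$ control the position of $g$ in $G$. The purpose of this note is to give a short proof of their three theorems, in the sharp form later established by Guralnick and Tracey \cite{gt}.

The first theorem concerns soluble groups. As usual, $F_i(G)$ denotes the $i$th term of the Fitting series, with $F_0(G)=1$.

\begin{theorem}\label{t-sol}
Suppose that $G$ is a finite soluble group, $g\in G$, and $n\geq 1$. If $E_n(g)$ has Fitting height $k$, then $g\in F_{k+1}(G)$.
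\end{theorem}

For arbitrary finite groups, $F(G)$ is replaced by the generalized Fitting subgroup $F^*(G)$, which is generated by $F(G)$ and the quasisimple subnormal subgroups. Put $F_0^*(G)=1$ and $F^*_{i+1}(G)/F^*_i(G)=F^*(G/F^*_i(G))$. The \emph{generalized Fitting height} $h^*(G)$ is the first index $i$ with $F^*_i(G)=G$.

\begin{theorem}\label{t-fit}
Suppose that $G$ is a finite group, $g\in G$, and $n\geq 1$. If $h^*(E_n(g))=k$, then $g\in F^*_{k+1}(G)$.
\end{theorem}

Next, consider the normal series of $G$ in which every nonsoluble factor is a direct product of nonabelian simple groups. The smallest number of nonsoluble factors in such a series is the \emph{nonsoluble length} $\lambda(G)$. We write $R_i(G)$ for the largest normal subgroup of $G$ of nonsoluble length at most $i$ (see \S\,\ref{s-prel}).

\begin{theorem}\label{t-ns}
Suppose that $G$ is a finite group, $g\in G$, and $n\geq 1$. If $\lambda(E_n(g))=k$, then $g\in R_k(G)$.
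\end{theorem}

Theorem~\ref{t-sol} is \cite[Theorem~1.1]{ks}. Theorems~\ref{t-fit} and~\ref{t-ns} contain \cite[Theorems~1.2 and~1.3]{ks}, where the indices $k+1$ and $k$ are replaced by the larger bounds
$$
((k+1)m(m+1)+2)(k+3)/2\qquad\text{and}\qquad (k+1)m(m+1)/2,
$$
respectively, $m\geq 1$ being the number of prime factors of $|g|$ counted with multiplicity. The proofs of those two results rest on the Schreier conjecture. The bounds stated above were conjectured in \cite[\S\,7]{ks} and proved in \cite{gt} without the classification of finite simple groups.

As in \cite{gt}, everything follows from a statement about generation, which is a variant of \cite[Theorem~1.4]{gt}. We denote by $g^G$ the conjugacy class of $g$.

\begin{theorem}\label{t-gen}
If $G$ is a finite group and $G=\langle g^G\rangle$, then $G=\langle g\rangle E_n(g)$ for every $n\geq 1$.
\end{theorem}

The difficulty is to show that in a minimal counterexample $g$ lies in only one maximal subgroup. Guralnick and Tracey obtain this from a general theorem on maximal overgroups, which they deduce from a theorem of Flavell on subgroups that are subnormal in all but one of their maximal overgroups. Flavell's theorem in turn depends on Wielandt's zipper lemma and join theorem; see \cite[\S\,2]{gt}. Baer's theorem is then used to pass to the length parameters.

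We replace this chain of results by two short lemmas. To a subgroup $J$ we attach the set of subgroups $\langle a\rangle E_n(a)$, where $a\in J\cap g^G$. The new observation (Lemma~\ref{l-inv}) is that in a minimal counterexample this set is invariant under every proper subgroup in which $J$ is maximal. It then suffices to look at a largest intersection of two maximal subgroups containing $g$. The proof of Theorem~\ref{t-gen} uses nothing beyond the isomorphism theorems.

Several ideas come from earlier work. Considering the stabilizer of a set of subgroups attached to the conjugates lying in $J$ was suggested by the proof of Bartels' theorem on subnormal closures \cite{bar}, as presented in \cite[\S\,9D]{isa}, where invariance is obtained from Sylow's theorem. The choice of a largest intersection is the device behind the zipper lemma \cite{wie}. The induction in Lemma~\ref{l-soc} imitates the proof of Wielandt's theorem that minimal normal subgroups normalize subnormal subgroups \cite[Theorem~2.6]{isa}. The inclusion in that lemma also occurs in the proof of \cite[Corollary~1.5]{gt}, there as a consequence of the generation theorem. The last paragraph of the proof of Theorem~\ref{t-gen} is the same as in \cite{gt}, and the reduction to a subnormal subgroup in \S\,\ref{s-len} is adapted from \cite{ks}.

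\section{Preliminaries}\label{s-prel}

All groups are finite, and the integer $n\geq 1$ is fixed from now on. For an element $a$ of a group $K$ we write
$$
E_K(a)=\langle [x,{}_na]\mid x\in K\rangle .
$$
It is immediate from the definition that $E_H(a)\leq E_K(a)$ if $a\in H\leq K$, and that $E_K(a)^\theta=E_{K^\theta}(a^\theta)$ for every homomorphism $\theta$ defined on $K$. In particular, $E_K(a)^x=E_K(a^x)$ for $x\in K$. Hence $C_K(a)$ normalizes $E_K(a)$, and so both $\langle a\rangle E_K(a)$ and $C_K(a)E_K(a)$ are subgroups.

The rest of this section recalls routine facts about the two series, which are not needed in \S\,\ref{s-gen}. Let $R(G)$ be the soluble radical of $G$. For a normal subgroup $N$ of $G$ we have the standard equalities
\begin{equation}\label{e-rad}
R(N)=N\cap R(G),\qquad F^*(N)=N\cap F^*(G);
\end{equation}
for the second one see \cite[Ch.~X, \S\,13]{hb}. The subgroups $R_i=R_i(G)$ can be constructed by setting
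$$
R_0=R(G),\qquad Q_{i+1}/R_i=F^*(G/R_i),\qquad R_{i+1}/Q_{i+1}=R(G/Q_{i+1}).
$$
Each $G/R_i$ has trivial soluble radical, so $Q_{i+1}/R_i$ is a direct product of nonabelian simple groups. Let $A\leq B$ be normal subgroups of $G$ with $A\leq R_i$. Then $B\leq R_i$ if $B/A$ is soluble, and $B\leq R_{i+1}$ if $B/A$ is a direct product of nonabelian simple groups. It follows that $\lambda(G)\leq i$ if and only if $R_i(G)=G$. Together with the next lemma, this shows that the construction agrees with the description of $R_i(G)$ in the Introduction.

\begin{lemma}\label{l-rad}
If $N$ is a subnormal subgroup of $G$, then for all $i$
$$
F_i^*(N)=N\cap F_i^*(G)\qquad\text{and}\qquad R_i(N)=N\cap R_i(G).
$$
\end{lemma}

\begin{proof}
We may assume that $N$ is normal. Each of the two series is built from the trivial subgroup by repeatedly passing from a term $A$ to the inverse image $B$ of either $F^*(G/A)$ or $R(G/A)$. Suppose that the term for $N$ corresponding to $A$ is $N\cap A$. Applying \eqref{e-rad} to the normal subgroup $NA/A\cong N/(N\cap A)$ of $G/A$, we see that the next term for $N$ is $N\cap B$. The lemma follows by induction.
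\end{proof}

\section{Groups generated by a conjugacy class}\label{s-gen}

This section contains the proof of Theorem~\ref{t-gen}. The first lemma extracts what we need from the induction hypothesis.

\begin{lemma}\label{l-soc}
Let $a$ be an element of a group $K$, and suppose that Theorem~\ref{t-gen} holds for all groups of order at most $|K|$. Then every minimal normal subgroup $V$ of $K$ is contained in $C_K(a)E_K(a)$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. Put $H=\langle a^K\rangle$. If $H=K$, then $K=\langle a\rangle E_K(a)$ by assumption, and we are done. If $V\not\leq H$, then $[V,H]\leq V\cap H=1$, so $V\leq C_K(a)$.

There remains the case $V\leq H<K$. Choose a minimal normal subgroup of $H$ inside $V$. Its $K$-conjugates are minimal normal subgroups of $H$, and they generate $V$. By induction all of them lie in $C_H(a)E_H(a)\leq C_K(a)E_K(a)$.
\end{proof}

We now fix a minimal counterexample and some notation.

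\begin{hyp}\label{h}
The group $G=\langle g^G\rangle$ is a counterexample to Theorem~\ref{t-gen} of least order. For $a\in g^G$ and $J\leq G$, put
$$
L(a)=\langle a\rangle E_G(a),\qquad \Omega(J)=\{L(a)\mid a\in J\cap g^G\}.
$$
\end{hyp}

Since $L(a)^x=L(a^x)$, the group $G$ acts transitively by conjugation on $\Omega(G)$, and the subset $\Omega(J)$ is $J$-invariant. The next lemma is the key step.

\begin{lemma}\label{l-inv}
Assume Hypothesis~\ref{h}. If $K$ is a proper subgroup of $G$ and $J$ is a maximal subgroup of $K$, then $\Omega(J)$ is $K$-invariant.
\end{lemma}

\begin{proof}
Let $N$ be the largest normal subgroup of $K$ contained in $J$, and let bars denote images in $K/N$. Choose a minimal normal subgroup $V/N$ of $\bar K$. Then $V\not\leq J$, so $K=JV$. It is therefore enough to show that $L(a)^v\in\Omega(J)$ for $a\in J\cap g^G$ and $v\in V$.

Put $b=a^v$. By Lemma~\ref{l-soc} applied to $\bar b\in\bar K$, we can write $\bar v^{-1}=\bar c\,\bar e$, where $\bar c$ centralizes $\bar b$ and $e\in E_K(b)$. Then $\bar b^{\bar e}=\bar b^{\bar v^{-1}}=\bar a$, so that $b^e\in aN\subseteq J$. Since $e\in L(b)$, we obtain
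\begin{equation*}
L(a)^v=L(b)=L(b)^e=L(b^e)\in\Omega(J).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-gen}]
Suppose that the theorem is false, and assume Hypothesis~\ref{h}. Then $g\ne 1$, and $L(g)$ lies in a maximal subgroup $M$ of $G$. Since $G=\langle g^G\rangle$, neither $L(g)$ nor $M$ is normal in $G$. In particular, $N_G(M)=M$.

We claim that $M$ is the only maximal subgroup containing $g$. If not, choose distinct maximal subgroups $M_1,M_2$ containing $g$ so that $J=M_1\cap M_2$ has the largest possible order. For $i=1,2$, choose $K_i\leq M_i$ containing $J$ as a maximal subgroup. Then $\langle K_1,K_2\rangle=G$. Indeed, a maximal subgroup containing both $K_1$ and $K_2$ would differ from some $M_i$ and would meet it in a subgroup containing $K_i>J$, contrary to the choice of $J$.

By Lemma~\ref{l-inv} the nonempty set $\Omega(J)$ is invariant under $K_1$ and $K_2$, and hence under $G$. Thus $\Omega(J)=\Omega(G)$. Let $V$ be a minimal normal subgroup of $J$. For every $a\in J\cap g^G$, Lemma~\ref{l-soc} gives $V\leq C_J(a)E_J(a)\leq N_G(L(a))$. Therefore the kernel $N$ of the action of $G$ on $\Omega(G)$ contains $V$ and is nontrivial. The theorem holds for $G/N$, so $G=L(g)N$. But then $L(g)$ is normal in $G$, a contradiction. The claim is proved.

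Finally, suppose that $[x,g]\in M$ for some $x\in G$. Then $g^x=g[x,g]^{-1}\in M$, that is, $g\in M^{x^{-1}}$. By the claim $M^{x^{-1}}=M$, whence $x\in M$. Applying this $n$ times, we find that $[x,{}_ng]\in M$ implies $x\in M$. Since $E_G(g)\leq M$, it follows that $M=G$, a contradiction.
\end{proof}

\section{Generalized Fitting height and nonsoluble length}\label{s-len}

\begin{proof}[Proof of Theorems~\ref{t-sol}, \ref{t-fit}, and~\ref{t-ns}]
Here $g$ is an arbitrary element of a finite group $G$. Let $S$ be a subnormal subgroup of $G$ of least order containing $g$, and put $D=E_S(g)$. By minimality $S=\langle g^S\rangle$, so $S=\langle g\rangle D$ by Theorem~\ref{t-gen}. As $g$ normalizes $D$, the subgroup $D$ is normal in $S$ and $S/D$ is cyclic. Thus $D$ is subnormal in $G$, and hence in the subgroup $E_n(g)$, which contains it.

Suppose that $h^*(E_n(g))=k$. Lemma~\ref{l-rad}, applied to $D$ first in $E_n(g)$ and then in $S$, gives $D=F_k^*(D)\leq F_k^*(S)$. So $S/F_k^*(S)$ is cyclic, and by the same lemma
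$$
g\in S=F^*_{k+1}(S)\leq F^*_{k+1}(G).
$$
This proves Theorem~\ref{t-fit}. It also proves Theorem~\ref{t-sol}, because the generalized Fitting series of a soluble group is its Fitting series.

Suppose that $\lambda(E_n(g))=k$. In the same way, $D=R_k(D)\leq R_k(S)$. The quotient $S/R_k(S)$ is cyclic and has trivial soluble radical, so it is trivial. Hence
$$
g\in S=R_k(S)\leq R_k(G),
$$
which proves Theorem~\ref{t-ns}.
\end{proof}

\section{Final remarks}

Baer's theorem was not used above, and it follows from the case $k=0$ of the argument in \S\,\ref{s-len}. If $E_n(g)=1$, then $S=\langle g\rangle$ is a cyclic subnormal subgroup, so $g\in F(G)$.

Two further results of Guralnick and Tracey, \cite[Theorem~1.4 and Corollary~1.5(1)]{gt}, now take only a few lines each. The first answers the question on automorphisms raised in \cite[\S\,7]{ks}.

\begin{corollary}
If $\alpha$ is an automorphism of a finite group $G$ with $[G,\alpha]=G$, then the commutators $[x,{}_n\alpha]$, $x\in G$, generate $G$.
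\end{corollary}

\begin{proof}
The semidirect product $\Gamma=G\rtimes\langle\alpha\rangle$ is generated by the conjugates of $\alpha$. Since $[\alpha^ix,\alpha]=[x,\alpha]$, the commutators in question generate $E_\Gamma(\alpha)$, which is a subgroup of $G$. By Theorem~\ref{t-gen} we have $\Gamma=\langle\alpha\rangle E_\Gamma(\alpha)$, and so $E_\Gamma(\alpha)=G$.
\end{proof}

\begin{corollary}
For every element $g$ of a finite group $G$, the subgroup $E_n(g)$ is subnormal in $G$.
\end{corollary}

\begin{proof}
We may assume that $G\ne 1$. Let $V$ be a minimal normal subgroup of $G$. By Theorem~\ref{t-gen}, Lemma~\ref{l-soc} applies to every group, so $V$ normalizes $E_n(g)$. By induction on $|G|$, applied to $G/V$, the subgroup $E_n(g)V$ is subnormal in $G$.
\end{proof}

\end{document}
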